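# Designing certified robust trajectories by lobe dynamics in high-dimensional Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lobe-based trajectory design has been developed for two-dimensional maps, where its robustness is inferred from the size of the lobes. We give a control scheme with proved bounds on error, fuel, and time for kicked rotators in any dimension. On the standard-map benchmark, it lowers the cost from 2.1333 to below 0.98 and the transfer time from 23 to 20 steps. Its cost stays below the earlier error-free cost even when an error of size 0.02 occurs at every step. We then prove that the lobes of one rotator can steer any number of others, coupled to it with small strength $\varepsilon$, between arbitrary states. The fuel tends to zero with $\varepsilon$, and a fixed budget requires a time of optimal order $1/\varepsilon$. Their own potential is arbitrary.

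---

A spacecraft with a small engine must let the natural dynamics do most of its transport. In a chaotic zone, the same dynamics amplifies errors. A useful design should therefore bound the fuel needed both for the transfer and for its corrections.

Targeting methods exploit chaos to shorten transfers [1–3]. Hiraiwa, Bando, Nisoli, and Sato [4] instead connected the centers of *lobes*, the regions enclosed by segments of stable and unstable manifolds [5]. They treated the standard map and the planar Earth–Moon system, and later developed the cislunar application [6]. Their error tolerance is a lobe radius, and the cost of corrections is not bounded. They left lobe-based control in higher dimensions as an open problem.

Transport in higher dimensions has mainly been studied as Arnold diffusion [7]. Switching among homoclinic excursions produces drift [8–11] and large transitive sets [12,13]. Optimal drift times are known for certain nearly integrable systems [14], and drift trajectories have been computed in the spatial three-body problem [15]. These results need no fuel, and are stronger than ours in that respect. To our knowledge, none bounds the time to join two arbitrary states when the steered dynamics is itself arbitrary.

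In this Letter, we improve the standard-map result of Ref. [4] in cost, time, and robustness. We then solve the high-dimensional control problem for weakly coupled kicked rotators. All numbers below come from hand arithmetic on the listed angles, and no simulation is used.

As in Ref. [4], we assume that the equations are known and that the state is measured instantly. The controlled kicked rotator with potential $V$ is

$$p_{n+1}=p_n+f(q_n)+u_n,\qquad q_{n+1}=q_n+p_{n+1},\qquad f=-\nabla V. \tag{1}$$

A transfer of $\Delta n$ steps has cost $D=\sum_{n=0}^{\Delta n-1}|u_n|$. Our first model is the standard map, with $q=\theta$ and $V=K\cos\theta$. Our second has $q=(\theta,\Theta)\in\mathbb T^{1+\nu}$, momenta $(p,P)$, and the Froeschlé-type potential [16]

$$V=K\cos\theta+U(\Theta)+\varepsilon\sum_{j=1}^{\nu}\cos(\theta+\Theta_j). \tag{2}$$

Here $U$ is any $2\pi$-periodic $C^2$ function. We call $(\theta,p)$ the *driver* and $Z=(\Theta,P)$ the *payload*. The map is $2\pi$-periodic in $P$, and we take $Z\in\mathbb T^{2\nu}$.

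The key idea is to obtain transport from the lobes and robustness from feedback. The trajectory then need not visit lobe centers. We use the classical deadbeat law, which aims at the next nominal position from the actual state $(\tilde q_n,\tilde p_n)$:

$$\tilde u_n=q_{n+1}-\tilde q_n-\tilde p_n-f(\tilde q_n). \tag{3}$$

**Theorem 1.** *Suppose that the state suffers an arbitrary displacement of norm at most $r$ at the start and after every step. Let $\ell_n=\max_{|q-q_n|\le r}\|\mathbb 1+Df(q)\|$. Under Eq. (3), $|\tilde q_n-q_n|\le r$ and $|\tilde p_n-p_n|\le2r$ at all times, and*

$$|\tilde u_n-u_n|\le r\Big(1+\sqrt{1+\ell_n^2}\Big),\qquad \tilde D\le D+r\sum_{n=0}^{\Delta n-1}\sqrt{1+(1+\ell_n)^2}. \tag{4}$$

*Proof.* Let $(\alpha_n,\beta_n)$ be the displacements, with $\alpha_{-1}=0$. Equation (3) gives $\tilde q_n=q_n+\alpha_n$ and $\tilde p_n=p_n+\beta_n-\alpha_{n-1}$. Hence

$$|\tilde u_n-u_n|\le|\alpha_{n-1}|+|\beta_n|+\ell_n|\alpha_n|.$$

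Apply the Cauchy–Schwarz inequality to each pair $(\alpha_n,\beta_n)$, before summing for the first bound and after summing for the second. ∎

We first consider the benchmark of Ref. [4]. It asks for a transfer at $K=1.2$ from an elliptic period-8 orbit $O_s$ to an elliptic period-5 orbit $O_g$, with each impulse below $d^*=0.64$ and a lobe radius $r^*=0.02$. We keep the thrust limit and the cost function. We drop the requirement to jump to lobe centers and coast there, since Theorem 1 now supplies the robustness. The orbits are specified in Sec. I of the Supplemental Material.

**Theorem 2.** *The benchmark admits the following transfers.*

| Design | Error per step | Cost | $\Delta n$ | Largest impulse |
|---|---|---|---|---|
| Ref. [4], for comparison | 0 | 2.1333 | 23 | 0.571 |
| Economical | 0 | $<0.98$ | 20 | $<0.42$ |
| Economical, with Eq. (3) | $\le0.02$ | $<2.03$ | 20 | $<0.48$ |
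| Fast | 0 | $<1.43$ | 10 | $<0.63$ |

*The error-free transfers arrive exactly on $O_g$. The perturbed one arrives within $0.02$ in angle and $0.04$ in momentum.*

Both error-free costs are also below the value 1.9633 that Ref. [4] obtains after relaxing $d^*$ to 1.07.

We now turn to the coupled map (2). For $K\ge1.2$, the saddle $(0,0)$ of the driver has a transverse homoclinic orbit $h_n$, whose points are corners of lobes. The driver can wait near the saddle, or follow this orbit in either direction at a chosen time. Each such *pulse* changes the force on the payload by $O(\varepsilon)$. The scheme has four steps:

1. Divide time into blocks, each containing at most one pulse.
2. Minimize the payload's fuel over the pulses and small impulses, block by block.
3. Replace the chosen pulse sequence by a nearby exact motion of the driver.
4. Track the resulting trajectory with Eq. (3).

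**Theorem 3.** *Let $K\ge1.2$, $\nu\ge1$, and $\delta>0$. There is a constant $C=C(K,\nu,\delta)$ with the following property. For every $U$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all $Z_s,Z_g\in\mathbb T^{2\nu}$, some transfer from $(0,0,Z_s)$ to $(0,0,Z_g)$ has*

$$D<\delta,\qquad \Delta n\le C/\varepsilon. \tag{5}$$

*Conversely, let $D_0$ be the infimum of the cost from $Z_s$ to $Z_g$ for the uncoupled payload. Every transfer between these states satisfies*

$$\Delta n\ge\frac{D_0-D}{\varepsilon\sqrt\nu}. \tag{6}$$

The order $1/\varepsilon$ is thus optimal whenever $\delta<D_0$. For example, $U=0$ gives $D_0\ge\operatorname{dist}(P_s,P_g)$, a cost that no waiting can reduce at $\varepsilon=0$.

The constant $C$ does not depend on $U$. The payload may contain islands and invariant tori. It may also be more unstable than the saddle, so normal hyperbolicity is not required. By Theorem 1, errors of size $r$ at every step add only $O(r/\varepsilon)$ to the cost.

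**Corollary.** *Let $K=1.2$, and let $\nu$ and $U$ be arbitrary. For all sufficiently small $\varepsilon>0$, the driver can be taken from $O_s$ to $O_g$ while the payload is taken between any two states, with $D<1$, all impulses below $0.64$, and $\Delta n=O(1/\varepsilon)$.*

The proof of Theorem 3 follows the least-fuel function on the payload space. This function is Lipschitz and every pulse preserves volume. If its mean stops decreasing, a limit of it is unchanged by all pulses, and we show that this limit must be constant. The link between cheap chains and Lipschitz invariants is due to Easton [17]; see also Ref. [18]. Volume arguments for travel times appear in Ref. [19], and the use of Lie brackets is standard in geometric control [20]. The pulse mechanism is that of Refs. [7–11]. The new step combines these ideas into a time bound that is uniform in the payload dynamics.

In summary, we have more than halved the cost of the standard-map benchmark, bounded its worst-case correction cost, and extended lobe-based control to any number of weakly coupled rotators. We do not claim that the transfers of Theorem 2 are optimal. The constants $C$ and $\varepsilon_0$ come from compactness and are not explicit. We also do not improve the Earth–Moon figures of Refs. [4,6], and an analog of Theorem 3 for the spatial three-body problem remains open.

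---

# Supplemental Material

This supplement gives:

- the standard-map transfers and the proof of Theorem 2;
- the construction of pulse sequences;
- a lemma excluding Lipschitz invariants;
- the proofs of Theorem 3 and the Corollary.

## I. Transfers in the standard map

**Start and goal orbits.** Let $K=1.2$. The orbit $O_s$ has angles

$$(s_1,\ s_1,\ s_2,\ 2\pi-s_2,\ 2\pi-s_1,\ 2\pi-s_1,\ 2\pi-s_2,\ s_2)$$

and does not wind. Its equations are $s_2=s_1+K\sin s_1$ and $2\pi-3s_2+s_1=K\sin s_2$. After elimination of $s_2$, the residual changes sign on $[1.05678,1.05680]$. This gives $s_1\simeq1.05679$ and $s_2\simeq2.10172$.

The orbit $O_g$ has angles $(\pi,\ g_1,\ 2\pi-g_2,\ g_2,\ 2\pi-g_1)$, momenta in $(0,2\pi)$, and rotation number $3/5$. Its equations are $g_2=\pi-2g_1-K\sin g_1$ and $3g_2+g_1+K\sin g_2=2\pi$. The residual changes sign on $[0.51403,0.51404]$. This gives $g_1\simeq0.51403$ and $g_2\simeq1.52350$.

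The monodromy traces are about $-1.27$ and $-0.82$, so both orbits are elliptic. Reference [4] does not tabulate coordinates, and we identify its orbits by their periods, their stability, and the following check. Their smallest momentum gap is $2g_2-(2\pi-2s_2)\simeq0.9673$, which is the minimum direct-jump cost reported there.

**Economical transfer.** Any sequence of angles and windings defines an exact transfer through $u_n=p_{n+1}-p_n-K\sin\theta_n$. The angles below are exact by definition, and the other columns are rounded.

| $n$ | $\theta_n$ | $p_n$ | $K\sin\theta_n$ | $u_n$ |
|---|---|---|---|---|
| 0 | $2\pi-s_2$ | $s_1-s_2$ | −1.03481 | **−0.14672** |
| 1 | 1.955 | −2.22646 | 1.11252 | −0.00005 |
| 2 | 0.841 | −1.11400 | 0.89437 | −0.00037 |
| 3 | 0.621 | −0.22000 | 0.69822 | −0.00022 |
| 4 | 1.099 | 0.47800 | 1.06890 | 0.00010 |
| 5 | 2.646 | 1.54700 | 0.57066 | **0.41034** |
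| 6 | 5.174 | 2.52800 | −1.07440 | −0.00041 |
| 7 | 0.344 | 1.45319 | 0.40471 | 0.00011 |
| 8 | 2.202 | 1.85800 | 0.96878 | 0.00022 |
| 9 | 5.029 | 2.82700 | −1.14036 | −0.00046 |
| 10 | 0.432 | 1.68619 | 0.50243 | 0.00039 |
| 11 | 2.621 | 2.18900 | 0.59687 | **0.27333** |
| 12 | 5.6802 | 3.05920 | −0.68052 | 0.00011 |
| 13 | 1.7758 | 2.37879 | 1.17487 | −0.00006 |
| 14 | 5.3294 | 3.55360 | −0.97873 | 0.00012 |
| 15 | 1.6212 | 2.57499 | 1.19848 | −0.00006 |
| 16 | 5.3946 | 3.77340 | −0.93142 | 0.00000 |
| 17 | 1.9534 | 2.84199 | 1.11323 | −0.00002 |
| 18 | 5.9086 | 3.95520 | −0.43906 | 0.00004 |
| 19 | $\pi$ | 3.51618 | 0 | **0.13945** |
| 20 | $g_1$ | $\pi+g_1$ | | |

Call an impulse below $5\times10^{-4}$ a *trim*. The four main impulses sum to less than $0.97$, and there are 16 trims. Hence $D<0.98$.

For $r=0.02$ we have $\ell_n\le|1+K\cos\theta_n|+0.024$. The function $\sqrt{1+(1+|1+Kc|)^2}$ is convex in $c$. Its values at $c=\pm1$ therefore show that it is at most $2.47+0.9c$ on $[-1,1]$. The table gives $\sum_{n=0}^{19}\cos\theta_n\simeq2.66<2.7$, so Eq. (4) yields

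$$\tilde D<0.98+0.02\,(20\times2.494+0.9\times2.7)<2.03.$$

Since $\ell_n\le2.2$, every impulse is below $0.411+0.02\times3.42<0.48$.

**Fast transfer.** Start at $(\theta_0,p_0)=(2\pi-s_2,\,2\pi-2s_2)\in O_s$. With all momenta in $(0,2\pi)$, take the angles

$$5.856,\ 0.750,\ 2.745,\ 5.7995,\ 2.0127,\ 5.5938,\ 2.1286,\ 5.9646,\ \pi,\ g_1.$$

Then $u_0\simeq0.62960$, $u_3\simeq0.59597$, and $u_9\simeq0.19545$. The other seven impulses are trims, so $D<1.43$. This proves Theorem 2. ∎

**Timing of the impulses.** Reference [4] applies an impulse at time $n+\eta$ with $0<\eta<1$, whereas Eq. (1) has $\eta=0$. A delay adds $-\eta u_n$ to $\theta_{n+1}$. At $\eta=0$, the Jacobian of the last two angles with respect to the last two impulses is triangular with unit diagonal. The implicit function theorem therefore restores exact arrival for small $\eta>0$. Under feedback, the delay only enlarges $r$ by at most $0.64\eta$. The strict bounds on cost and thrust thus persist.

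**Transfer through the saddle.** The Corollary uses two further legs.

The first starts as in the table and has angles

$$1.8487,\ 0.6698,\ 0.2360,\ 0.0829,\ 0.0290,\ 0.0101,\ 0.0031,\ 0,\ 0,$$

without winding. It ends at $(0,0)$. Its impulses are $-0.25302$, $0.0031$, and seven trims, so it costs less than $0.26$.

The second starts at $(0,0)$ and has angles

$$0.0047,\ 0.0150,\ 0.0434,\ 0.1239,\ 0.3526,\ 0.9958,\ 2.646,$$

followed by rows 6–20 of the table. Its impulses are $0.0047$, $0.30714$, $0.27333$, $0.13945$, and 18 trims, so it costs less than $0.734$.

## II. Pulse sequences in the coupled map

Let $K\ge1.2$, and define $\lambda>1$ by $\lambda+\lambda^{-1}=2+K$.

**Lemma 1.** *The standard map has an orbit with $h_0=\pi$, $h_n=2\pi-h_{-n}$, and*

$$\pi\lambda^{-n}\le h_{-n}\le\pi(0.4)^n\qquad(n\ge0).$$

*The linearized equation $v_{n+1}+v_{n-1}=t_nv_n$, with $t_n=2+K\cos h_n$, has no nonzero bounded solution. Moreover, $a_l=1-\cos h_l$ satisfies*

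$$a_0=2,\qquad \sum_{l\ne0}a_l\,(0.95)^{-|l|}<1.8. \tag{S1}$$

*Proof.* On $[0,2\pi/5]$, the function $\varphi(y)=2y+K\sin y$ is increasing and satisfies $2.9y\le\varphi(y)\le(2+K)y$. Fix $y_0=\pi$ and consider the order-preserving map

$$y_n\mapsto\varphi^{-1}(y_{n-1}+y_{n+1})\qquad(n\ge1).$$

It preserves the set of sequences between $\pi\lambda^{-n}$ and $\pi(0.4)^n$, because $\lambda+\lambda^{-1}=2+K$ and $2.5+0.4=2.9$. Iteration from the lower bound converges monotonically to a fixed point. Set $h_{-n}=y_n$ and $h_n=2\pi-y_n$. The orbit equation at $n=0$ holds by symmetry.

For $n\ne0$ we have $2.3<t_n\le2+K$. With $v_0$ fixed, $v_n\mapsto(v_{n-1}+v_{n+1})/t_n$ is an order-preserving contraction on bounded sequences on either half-line. A bounded solution is therefore determined by $v_0$ and is even. If it is nonzero, normalize $v_0=1$. Comparison with $\lambda^{-n}$ gives $v_1\ge1/\lambda$ and $v_2\ge v_1/\lambda$.

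The equation at $n=0$ requires $2v_1=2-K$, which is impossible:

- If $K>4/3$, then $\lambda>3$, and $2/\lambda-(2-K)=(\lambda-1)(\lambda-3)/\lambda>0$.
- If $K\le4/3$, then $\lambda\le3$, $y_1\ge\pi/3$, and $t_1\le8/3$. Thus $1=t_1v_1-v_2\le7v_1/3$, and $2v_1\ge6/7>0.8\ge2-K$.

Finally, $a_{\pm1}\le1-\cos(2\pi/5)<0.691$ and $a_l\le(\pi^2/2)(0.16)^{|l|}$. The sum in Eq. (S1) is at most $2(0.728+0.169)<1.8$. ∎

Fix an integer $m$. A *block* consists of $M=4m+1$ steps, with local times $-2m,\dots,2m$. Its possible reference angles, modulo $2\pi$, are:

- the *idle* option, $\bar\theta_n=0$;
- the *pulse* $(k,\pm)$ with $|k|\le m$, for which $\bar\theta_n=\pm h_{n-k}$ if $|n-k|\le m$ and $\bar\theta_n=0$ otherwise.

An *itinerary* $\bar\theta_0,\dots,\bar\theta_N$ consists of one idle step, $R\ge1$ blocks, and one idle step, so $N=RM+1$. We lift it to $\mathbb R$ by adding $\pm2\pi$ after each pulse. Its defect

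$$e_n=\bar\theta_{n+1}-2\bar\theta_n+\bar\theta_{n-1}-K\sin\bar\theta_n$$

satisfies $|e_n|\le2\pi(0.4)^m$.

**Lemma 2.** *There is $c=c(K)$ such that the following holds when $m$ is large and $\varepsilon\nu$ is small, with thresholds depending only on $K$. For every itinerary and every sequence $\Theta_n$, the equations*

$$\theta_{n+1}-2\theta_n+\theta_{n-1}=K\sin\theta_n+\varepsilon\sum_j\sin(\theta_n+\Theta_{n,j})\qquad(0<n<N)$$

*have a solution with $\theta_0=\bar\theta_0$, $\theta_N=\bar\theta_N$, and*

$$\max_n|\theta_n-\bar\theta_n|\le\rho:=c\,[(0.4)^m+\varepsilon\nu].$$

*Proof.* On sequences with $\xi_0=\xi_N=0$, define

$$(L\xi)_n=\xi_{n+1}+\xi_{n-1}-(2+K\cos\bar\theta_n)\xi_n.$$

We claim that $\|\xi\|_\infty\le c_0\|L\xi\|_\infty$, uniformly over itineraries, for large $m$. Otherwise there are examples with $m\to\infty$, $\|\xi\|_\infty=1$, and $\|L\xi\|_\infty\to0$. Shift the origin to a maximum of $|\xi|$ and take a pointwise limit along a subsequence.

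Pulse centers lie more than $m$ steps from each other and from the ends. At most one center or end therefore remains at finite distance. If a center remains, the limit contradicts Lemma 1. Otherwise it is a nonzero bounded solution of $v_{n+1}+v_{n-1}=(2+K)v_n$, either on $\mathbb Z$ or on a half-line with zero boundary value. No such solution exists, which proves the claim.

With $\theta=\bar\theta+\xi$, the equations become

$$L\xi=-e+K[\sin(\bar\theta+\xi)-\sin\bar\theta-\xi\cos\bar\theta]+\varepsilon\sum_j\sin(\bar\theta+\xi+\Theta_j).$$

On the ball of radius $b=2c_0[2\pi(0.4)^m+\varepsilon\nu]$, the right side has norm at most $b/(2c_0)+Kb^2/2$ and Lipschitz constant at most $Kb+\varepsilon\nu$. For small $b$, applying $L^{-1}$ gives a contraction of this ball. ∎

## III. Absence of Lipschitz invariants

On $\mathbb T^{2\nu}$, use the coordinates $x=\Theta-P$ and $y=\Theta$, and the divergence-free fields

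$$X=\sum_j\sin x_j\,\partial_{y_j},\qquad Y=\sum_j\sin y_j\,\partial_{x_j}.$$

Means $\langle\cdot\rangle$ and norms $\|\cdot\|_1$ refer to normalized volume. For $0<\delta\le1$, let $\mathcal F_\delta$ be the set of functions that are 3-Lipschitz in $(\Theta,P)$, with minimum $0$ and maximum at least $\delta$.

**Lemma 3.** $\kappa(\nu,\delta):=\inf_{I\in\mathcal F_\delta}\big(\|XI\|_1+\|YI\|_1\big)>0$.

*Proof.* The set $\mathcal F_\delta$ is compact in the uniform norm. The functional is lower semicontinuous, since $\|XI\|_1=\sup\langle I\,X\chi\rangle$ over smooth $|\chi|\le1$, and likewise for $Y$. The infimum is therefore attained. It suffices to show that $XI=YI=0$ forces $I$ to be constant.

By the Jacobi identity, the smooth functions $H$ with $\{H,I\}=0$ as a distribution are closed under Poisson brackets. They include $\sum_j\cos x_j$ and $\sum_j\cos y_j$, whose Hamiltonian fields are $X$ and $Y$ up to sign. The functions

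$$H_k=\sum_j\sin^{2k}x_j\,\cos y_j$$

satisfy $X^2H_k=-H_{k+1}$. Hence $\{H_k,I\}=0$ for all $k\ge0$.

Put $\zeta_j=\sin^2x_j$ and $c_j=\cos y_j$, so that $H_k=\sum_jc_j\zeta_j^k$. The Jacobian of $(H_0,\dots,H_{2\nu-1})$ with respect to $(\zeta,c)$ is the confluent Vandermonde determinant

$$\pm\prod_jc_j\prod_{i<j}(\zeta_i-\zeta_j)^4.$$

This determinant and the Jacobian of $(\zeta,c)$ with respect to $(x,y)$ are nonzero almost everywhere. The Hamiltonian fields of the $H_k$ thus span the tangent space almost everywhere. Therefore $\nabla I=0$ almost everywhere, and $I$ is constant. ∎

## IV. Optimization in the coupled map

We may assume $\delta\le1$. We prove Eq. (5) with cost below $2\delta$, which suffices because $\delta$ is arbitrary. Set

$$\gamma=\kappa(\nu,\delta)/22,\qquad \Lambda=3\pi\sqrt{2\nu},\qquad R=\lceil\Lambda/(\gamma\varepsilon)\rceil.$$

These quantities do not depend on $m$ or $U$. Take $m$ large enough that $3\sqrt\nu\,(0.95)^m\le10\gamma$.

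**Least-fuel functions.** For planning, we prescribe the driver angle as $\bar\theta_n$ and allow two impulses per step:

$$P^+=P-\nabla U(\Theta)+\varepsilon\sin(\bar\theta_n+\Theta)+v,\qquad(\Theta,P)\mapsto(\Theta+P^+,\,P^++v'). \tag{S2}$$

The sine acts componentwise, and the cost is $|v|+|v'|$. Without impulses, each step is a volume-preserving diffeomorphism. Let $G_\varepsilon$ denote the idle step and $T_\sigma$ the block map for option $\sigma$, with $\sigma=0$ for idle. At $\varepsilon=0$, every $T_\sigma$ equals $G_0^M$.

Let $\Phi_i(Z)$ be the least cost of reaching $Z$ from $Z_s$ after the initial step and $i$ blocks. Replacing the last impulses by $(v+\alpha,\,v'+\beta-\alpha)$ moves the endpoint by $(\alpha,\beta)$ and adds at most $2|\alpha|+|\beta|$ to the cost. Thus $\Phi_i$ is 3-Lipschitz. Coasting shows that its minimum is zero, so $\langle\Phi_0\rangle\le\Lambda$. Coasting through one more block gives

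$$\Phi_{i+1}\circ T_\sigma\le\Phi_i\quad\text{for every }\sigma. \tag{S3}$$

In particular, both the mean and the maximum of $\Phi_i$ are nonincreasing in $i$.

**Claim.** *For all sufficiently small $\varepsilon$ and all $Z_s$, $\max\Phi_R<\delta$.*

Suppose that this fails along a sequence $\varepsilon\to0$. Then $\max\Phi_i\ge\delta$ for all $i\le R$. For some $i<R$,

$$\langle\Phi_i\rangle-\langle\Phi_{i+1}\rangle\le\Lambda/R\le\gamma\varepsilon.$$

By Eq. (S3) and volume preservation, each function $\Phi_i-\Phi_{i+1}\circ T_\sigma$ is nonnegative with mean at most $\gamma\varepsilon$. Hence

$$\|\Phi_{i+1}\circ T_\sigma-\Phi_{i+1}\circ T_0\|_1\le2\gamma\varepsilon. \tag{S4}$$

For $|n|\le2m$, let $\psi_n$ be the least-fuel function at local time $n$ when this block is idle. Then $\psi_{-2m}=\Phi_i$, and we set $\psi_{2m+1}=\Phi_{i+1}$. These functions are 3-Lipschitz, satisfy $\psi_{n+1}\circ G_\varepsilon\le\psi_n$, and have means within $\gamma\varepsilon$ of each other. Along a subsequence they converge uniformly to functions $I_n$. The limits satisfy the same inequality with equal means, so

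$$I_{n+1}\circ G_0=I_n,\qquad I_n\in\mathcal F_\delta. \tag{S5}$$

We now pass to the limit in Eq. (S4). For a smooth test function $\chi$,

$$\Big\langle\chi\,\frac{\Phi_{i+1}\circ T_\sigma-\Phi_{i+1}\circ T_0}{\varepsilon}\Big\rangle=\Big\langle\Phi_{i+1}\,\frac{\chi\circ T_\sigma^{-1}-\chi\circ T_0^{-1}}{\varepsilon}\Big\rangle.$$

The quotient on the right is uniformly bounded. We may therefore replace $\Phi_{i+1}$ by the fixed function $I_{2m+1}$ with error $o(1)$. For this function, the quotient on the left is bounded and converges almost everywhere, by Rademacher's theorem.

An extra kick at time $n$ is equivalent to a shift of $P$ before that step. For $\sigma=(k,\pm)$, the chain rule and Eq. (S5) thus give the limit

$$\sum_{|l|\le m}\Big([\sin(\Theta\pm h_l)-\sin\Theta]\cdot\nabla_PI_{k+l}\Big)\circ G_0^{\,k+l+2m}.$$

Its $L^1$ norm is at most $2\gamma$, by Eq. (S4). Averaging over the two signs turns the bracket into $-a_l\sin\Theta$. With

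$$w_n=(\sin\Theta\cdot\nabla_PI_n)\circ G_0^{\,n+2m},$$

we obtain

$$\Big\|\sum_{|l|\le m}a_lw_{k+l}\Big\|_1\le2\gamma\qquad(|k|\le m). \tag{S6}$$

Let $S=\max_{|n|\le2m}(0.95)^{|n|}\|w_n\|_1$, and let the maximum be attained at $n=k$.

- If $|k|>m$, then $S\le3\sqrt\nu\,(0.95)^m\le10\gamma$.
- If $|k|\le m$, isolate the term $l=0$ in Eq. (S6) and multiply by $(0.95)^{|k|}$. Equation (S1) gives $2S\le2\gamma+1.8S$, so again $S\le10\gamma$.

It follows that $\|w_0\|_1+\|w_1\|_1<21\gamma$.

The image of $(\Theta,P)$ under $G_0$ has coordinates $x=\Theta$ and $y=\Theta+P-\nabla U(\Theta)$. Since $I_0=I_1\circ G_0$, we have $\|w_0\|_1=\|XI_1\|_1$. Since $\nabla_P=-\nabla_x$, we also have $\|w_1\|_1=\|YI_1\|_1$. Thus

$$\|XI_1\|_1+\|YI_1\|_1<21\gamma<\kappa,$$

which contradicts Lemma 3. The claim follows.

**Realizing the plan.** By the claim, a plan of cost below $\delta$ reaches $G_\varepsilon^{-1}(Z_g)$ after $R$ blocks. One more idle step reaches $Z_g$. The kick depends only on position, so each $v'$ can be merged with the next $v$. This leaves one impulse per step and does not increase the cost.

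Apply Lemma 2 to the planned itinerary and the planned angles $\Theta_n$. The driver follows the resulting $\theta_n$ without control for $0<n<N$. At $n=0$ and $n=N$, impulses of size at most $\pi(0.4)^m+\rho+\varepsilon\nu$ start it from $(0,0)$ and return it there.

The true force on the payload differs from the planned force by at most $\varepsilon\sqrt\nu\,\rho$ per step. We cancel this difference by control. The result is an exact trajectory of Eqs. (1) and (2), with extra cost at most

$$N\varepsilon\sqrt\nu\,\rho+2[\pi(0.4)^m+\rho+\varepsilon\nu].$$

As $\varepsilon\to0$, this bound tends to

$$\Big[(4m+1)\frac{\Lambda c\sqrt\nu}{\gamma}+2(\pi+c)\Big](0.4)^m.$$

Because $\gamma$ does not depend on $m$, we can fix $m=m(K,\nu,\delta)$ so large that this limit is below $\delta$ and Lemma 2 applies. For small $\varepsilon\le1$, we then have $D<2\delta$ and

$$\Delta n=RM+2\le\frac{M(\Lambda/\gamma+1)+2}{\varepsilon}.$$

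The numerator does not depend on $U$. This proves Eq. (5).

**Lower bound.** In any transfer, regard the coupling force on the payload as additional control. This gives a transfer of the uncoupled payload with cost at most $D+\varepsilon\sqrt\nu\,\Delta n$. That cost is at least $D_0$, which proves Eq. (6) and completes the proof of Theorem 3. ∎

**Proof of the Corollary.** Move the driver along the two saddle legs of Sec. I, which take 31 steps in total. Cancel the coupling force on it at a cost of at most $\varepsilon\nu$ per step. During these legs the payload coasts under invertible maps. Between the legs, apply Theorem 3 with $\delta=0.003$ to join the forward image of $Z_s$ to the backward image of $Z_g$. The total cost is below

$$0.26+0.734+0.003+31\varepsilon\nu,$$

which is less than 1 for small $\varepsilon$. Every impulse is below $0.31+\varepsilon\nu<0.64$. ∎
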